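# A short proof of concentration for the relativistic Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Artzi, Calogero and Pankavich constructed smooth, spherically symmetric solutions of the relativistic Vlasov–Maxwell system whose charge density and electric field become arbitrarily large, either from arbitrarily small initial values, or with prescribed mass at a prescribed time. We give a one-page proof of both theorems. We start from the concentrated state, let it fly apart, and reverse time. The argument also shows that the final density can be prescribed exactly, and that one solution can satisfy both theorems at once.

## 1. Introduction

The relativistic Vlasov–Maxwell system for a particle density $f(t,x,p)\ge0$, with $x,p\in\mathbb R^3$, is

$$
\begin{gathered}
\partial_t f+\hat p\cdot\nabla_x f+(E+\hat p\times B)\cdot\nabla_p f=0,\\
\partial_tE=\nabla\times B-4\pi j,\quad \nabla\cdot E=4\pi\rho,\quad
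\partial_tB=-\nabla\times E,\quad \nabla\cdot B=0,
\end{gathered}
\tag{RVM}
$$

where $\hat p=p/\sqrt{1+|p|^2}$, $\rho=\int f\,dp$ and $j=\int\hat p f\,dp$. The *mass* is the conserved quantity $\iint f\,dp\,dx$. We call $f$ *spherically symmetric* if $f(t,Ax,Ap)=f(t,x,p)$ for every rotation $A$. Throughout, *solution* means a smooth, global, spherically symmetric solution of (RVM).

### Known results

The following are Theorems 1 and 2 of Ben-Artzi, Calogero and Pankavich [4].

**Theorem A.** *For any $C_1,C_2>0$ there are a solution and a time $T>0$ such that*

$$\|\rho(0)\|_\infty,\ \|E(0)\|_\infty\le C_1 \tag{1}$$

*and*

$$\|\rho(T)\|_\infty,\ \|E(T)\|_\infty\ge C_2. \tag{2}$$

**Theorem B.** *For any $M,C_2,T>0$ there is a solution of mass $M$ satisfying (2).*

The same authors proved the non-relativistic versions in [3], inspired by work of Rein and Taegert [9] on the gravitational case. Zhang [11] treats initial densities and fields that are small in $C^k$. Tan [10] obtains concentration in any prescribed spherical shell.

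The proof in [4] aims a thin shell of very fast particles at the origin. It bounds the time at which each particle turns around, and it uses energy inequalities to bound the particle's radius from above until that time. A separate parameter computation for each theorem then shows that all particles arrive together. The papers [10, 11] use the trajectory lemmas of [3, 4] and follow the same scheme. I know of no simpler proof in the literature.

### What is new

We prescribe the state at time $T$ instead of time $0$. Concentration then holds by construction, and it remains only to show that an outgoing cloud of mutually repelling particles thins out. This needs no turning times, no energy inequalities and no tuning of the data. It gives the following result, from which Theorems A and B follow at once.

**Theorem 1.** *Let $\sigma\ge0$ be any smooth radial function supported in a shell $0<a\le|x|\le b$, and let $M=\int\sigma\,dx$. There is a constant $C_\sigma$ such that for every $T>0$ there is a solution of mass $M$ with*

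$$
\rho(T)=\sigma,\qquad
\|E(0)\|_\infty\le\frac{M}{(a+T/3)^2},\qquad
\|\rho(0)\|_\infty\le\frac{C_\sigma}{(a+T/3)^2}.
$$

In Theorem A the mass and the time come out of the construction, while Theorem B asserts no initial smallness. In Section 4 we show that all of these can be prescribed together.

**Theorem 2.** *For any $M,T,C_1,C_2>0$ there is a solution of mass $M$ satisfying both (1) and (2).*

To my knowledge, this route to Theorems A and B is new, as is Theorem 2. The individual tools are known. Convexity of the particle radius is used in [3, 4, 7], and bounding the density through angular momentum is standard in spherical symmetry. For the Einstein–Vlasov system, outgoing data appear in [2] and are combined with time reversal in [1].

After reversing time, one could also obtain Theorem A by quoting the general decay theorems of Horst [6] or Pankavich [7]. That would only move the work into those theorems. We use no decay theorem and no lemma from [3, 4]; every estimate is proved below.

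## 2. Standard facts

In spherical symmetry, with $B=0$, (RVM) reduces to the relativistic Vlasov–Poisson system

$$
\partial_tf+\hat p\cdot\nabla_xf+E\cdot\nabla_pf=0,\qquad
E(t,x)=\frac{x}{|x|^3}\int_{|y|\le|x|}\rho(t,y)\,dy. \tag{3}
$$

The only theorem we quote is the existence theorem on which [4] also rests.

**Global existence** (Glassey and Schaeffer [5]; see also [6]). *Let $g\in C_c^\infty(\mathbb R^6)$ be nonnegative and spherically symmetric, with $x\times p\neq0$ on its support. Then (3) has a global, spherically symmetric classical solution with initial value $g$. Its support is bounded on bounded time intervals.*

This solution is $C^\infty$ and solves (RVM); the routine check is recalled in the appendix. It is constant along the characteristics

$$\dot X=\hat P,\qquad \dot P=E(t,X),$$

whose flow preserves volume, so mass is conserved. Since $\dot X$ is parallel to $P$ and $\dot P$ is parallel to $X$, the angular momentum $X\times P$ is constant along each characteristic.

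## 3. Proof of Theorems 1, A and B

Write $\omega=x/|x|$. Fix a nonnegative $\psi\in C_c^\infty((1,2)^2)$, normalized so that $\int\psi(\omega\cdot p,|\omega\times p|)\,dp=1$; this integral does not depend on $\omega$. Set

$$g(x,p)=\sigma(x)\,\psi(\omega\cdot p,\,|\omega\times p|). \tag{4}$$

Then $g\in C_c^\infty(\mathbb R^6)$ is spherically symmetric and has charge density $\sigma$. On its support $\omega\cdot p\ge1$ and $1+|p|^2\le9$, so there

$$|p|\le3,\qquad \omega\cdot\hat p\ge\tfrac13,\qquad 0<|x\times p|\le2b. \tag{5}$$

Let $F$ be the solution with $F(0)=g$, and let $\rho_F$ and $E_F$ be its density and field. In Steps 1–3, $t\ge0$ and $(X,P)$ is any characteristic starting in the support of $g$.

**Step 1: the particles escape.** Since $X\times P\ne0$, the radius $R=|X|$ never vanishes. Differentiating $\dot X=\hat P$ gives

$$\ddot X=\frac{E_F-(\dot X\cdot E_F)\dot X}{\sqrt{1+|P|^2}},$$

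and by (3) the field points outward: $E_F=|E_F|\,X/R$. Hence

$$
\ddot R=\frac{|\dot X|^2-\dot R^2}{R}+\frac XR\cdot\ddot X
=\frac{|\dot X|^2-\dot R^2}{R}+\frac{|E_F|\,(1-\dot R^2)}{\sqrt{1+|P|^2}}\ \ge0,
$$

because $|\dot R|\le|\dot X|<1$. By (5) we have $\dot R(0)\ge\frac13$, so

$$R(t)\ge R(0)+t/3. \tag{6}$$

Thus $F(t,x,p)=0$ for $|x|<a+t/3$.

**Step 2: the field decays.** By (3) and Step 1, $E_F(t,x)$ vanishes for $|x|<a+t/3$, and $|E_F(t,x)|\le M/|x|^2$ elsewhere. Therefore

$$\|E_F(t)\|_\infty\le\frac{M}{(a+t/3)^2}. \tag{7}$$

Integrating $\dot P=E_F$ gives $|P(t)|\le K:=3+3M/a$.

**Step 3: the density decays.** Suppose $F(t,x,p)\ne0$. Then $|\omega\cdot p|\le K$ by Step 2, and $|\omega\times p|\le2b/|x|$ by (5) and conservation of angular momentum. So, for fixed $t$ and $x$, the momentum $p$ lies in a cylinder of length $2K$ and radius $2b/|x|$. Since $F\le\|g\|_\infty$ and $|x|\ge a+t/3$,

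$$\|\rho_F(t)\|_\infty\le\frac{8\pi Kb^2\|g\|_\infty}{(a+t/3)^2}. \tag{8}$$

**Step 4: reverse time.** Given $T>0$, put

$$f(t,x,p)=F(T-t,x,-p),\qquad E(t,x)=E_F(T-t,x),\qquad B=0.$$

This is again a solution: each term of the Vlasov equation changes sign, and so do both $\partial_tE$ and $j$. Its density is $\rho(t)=\rho_F(T-t)$, so $\rho(T)=\sigma$. The bounds (7) and (8) at $t=T$ are the required bounds on $E(0)$ and $\rho(0)$, with $C_\sigma=8\pi Kb^2\|g\|_\infty$. This proves Theorem 1. ∎

**Proof of Theorems A and B.** Let $M$ be the given mass in Theorem B, and let $M=1$ in Theorem A. Take any smooth radial $\sigma\ge0$ of integral $M$ supported in $b/2\le|x|\le b$. For every $T>0$, the solution from Theorem 1 has all its mass in the ball $|x|\le b$ at time $T$. Averaging $\rho(T)$ over this ball, and evaluating the field in (3) on its boundary, gives

$$\|\rho(T)\|_\infty\ge\frac{3M}{4\pi b^3},\qquad \|E(T)\|_\infty\ge\frac M{b^2}. \tag{9}$$

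Fix $b$ so small that both right-hand sides are at least $C_2$. This proves Theorem B. Now keep $\sigma$ fixed and take $T$ so large that both upper bounds in Theorem 1 are at most $C_1$. This proves Theorem A. ∎

## 4. Proof of Theorem 2

We repeat the argument with two shells. A tiny shell produces the concentration, and a distant one carries the remaining mass.

Fix a smooth radial $s\ge0$ of integral $1$ supported in $1\le|x|\le2$. For small $\delta>0$, set

$$
(M_1,a_1)=(\delta^{3/2},\,\delta),\qquad
(M_2,a_2)=(M-\delta^{3/2},\,\delta^{-1}),\qquad
\sigma_i(x)=\frac{M_i}{a_i^3}\,s\Big(\frac x{a_i}\Big).
$$

Let $F$ and $f$ be the solutions constructed in Section 3 for $\sigma=\sigma_1+\sigma_2$ and the given $T$. They have mass $M$. The density $\rho(T)=\sigma$ has mass at least $\delta^{3/2}$ in the ball $|x|\le2\delta$. As in (9),

$$\|\rho(T)\|_\infty\ge\frac{3}{32\pi}\,\delta^{-3/2},\qquad \|E(T)\|_\infty\ge\frac14\,\delta^{-1/2}.$$

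So (2) holds for small $\delta$.

For (1), let $g_i$ be given by (4) with $\sigma_i$ in place of $\sigma$. Write $F=F_1+F_2$, where $F_i$ is $g_i$ transported along the characteristics of $F$. Then $F_i(t)$ has mass $M_i$, and by (6) it vanishes for $|x|<a_i+t/3$. As in Step 2, for $t\ge0$,

$$\|E_F(t)\|_\infty\le\sum_{i=1}^2\frac{M_i}{(a_i+t/3)^2}.$$

Hence all momenta are bounded by $3+3M_1/a_1+3M_2/a_2\le3+3\delta^{1/2}+3M\delta$, which is at most $4$ for small $\delta$.

Step 3 now applies to each $F_i$, with $K=4$, $a=a_i$, $b=2a_i$ and $\|g_i\|_\infty\le\|s\|_\infty\|\psi\|_\infty M_i/a_i^3$. It gives

$$\|\rho_F(t)\|_\infty\le C\sum_{i=1}^2\frac{M_i/a_i}{(a_i+t/3)^2},\qquad C=128\pi\|s\|_\infty\|\psi\|_\infty .$$

Taking $t=T$ in the last two estimates, we find for the reversed solution $f$ that

$$
\|E(0)\|_\infty\le\frac{9\delta^{3/2}}{T^2}+M\delta^2,\qquad
\|\rho(0)\|_\infty\le C\Big(\frac{9\delta^{1/2}}{T^2}+M\delta^3\Big).
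$$

Both bounds tend to $0$ with $\delta$, so (1) also holds for small $\delta$. ∎

## 5. Remarks

1. **The non-relativistic system.** If $\hat p$ is replaced by $p$, global existence is given by [8]. In Step 1 we then have $(X/R)\cdot\ddot X=|E_F|\ge0$ and $\dot R(0)\ge1$, and the other estimates are unchanged. So Theorems 1 and 2 hold for the Vlasov–Poisson system, which reproves both main theorems of [3].

2. **Concentration in a given shell.** Tan [10, Theorem 2] obtains (1) and (2) with all particles in a given region $|x|\ge c$ at time $0$ and in a given shell $a\le|x|\le b$ at time $T$. This also follows from Section 3. Choose $\sigma$ in that shell with mass so large that (9) implies (2). Then take $T$ so large that (1) holds and $a+T/3\ge c$.

3. **Scope.** As in [4], initial smallness is measured in $L^\infty$. We make no claim about the $C^k$ smallness studied in [11].

## Appendix: Maxwell's equations and smoothness

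Let $f$ be the classical solution of (3) from Section 2. For negative times it is obtained by solving forward from $g(x,-p)$ and reversing time. Let $m(t,r)$ be its mass in $|x|\le r$, so that $E=m\,\omega/r^2$ with $r=|x|$. By symmetry, $j=j_r\,\omega$ for a scalar function $j_r(t,r)$. The definition of $m$ and the continuity equation $\partial_t\rho+\nabla\cdot j=0$ give

$$\partial_rm=4\pi r^2\rho,\qquad \partial_tm=-4\pi r^2j_r. \tag{10}$$

These identities say that $\nabla\cdot E=4\pi\rho$ and $\partial_tE=-4\pi j$. A radial field is curl-free, so $(f,E,0)$ solves (RVM).

On a bounded time interval, $|x|\ge|x\times p|/|p|$ is bounded away from zero on the support of $f$, so $E$ vanishes near the origin. If $f\in C^k$, then (10) gives $E\in C^{k+1}$. The characteristic flow, and hence $f$, is then $C^{k+1}$. By induction, $f$ and $E$ are $C^\infty$.
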